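# A mean-value proof of the Harnack inequality for the moment densities of super-Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salisbury and Sezer proved that the $n$-th moment density $\rho$ of the exit measure of super-Brownian motion satisfies a Harnack inequality with constant $\lambda^n$. We give a short proof from the mean value inequality for superharmonic functions. It uses no estimate of the Green function and is the same in every dimension $d\ge2$. It gives the stronger bound $|\nabla\log\rho(x)|\le(2n-1)d/\operatorname{dist}(x,\partial D)$. We also rederive their application to $X$-harmonic functions.

## 1. Results

Let $D\subset\mathbb R^d$, $d\ge2$, be a bounded domain, and put $\delta(x)=\operatorname{dist}(x,\partial D)$. Let $g>0$ be the Green function of $\frac12\Delta$ in $D$, and write $Gf(x)=\int_Dg(x,y)f(y)\,dy$.

Given positive harmonic functions $h_1,h_2,\dots$ on $D$, define $\rho_A:D\to(0,\infty]$ for finite nonempty index sets $A$ by

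$$
\rho_{\{i\}}=h_i,\qquad \rho_A=Gf_A\quad\text{with}\quad f_A=\sum_{\emptyset\ne S\subsetneq A}\rho_S\,\rho_{A\setminus S}\qquad(|A|\ge2).\tag{1}
$$

When $D$ is smooth and $h_i$ is the Poisson kernel with pole $z_i\in\partial D$, write $\rho(x,z_1,\dots,z_n)=\rho_{\{1,\dots,n\}}(x)$. Up to normalization, this is the $n$-th moment density of the exit measure of super-Brownian motion under its excursion law from $x$.

**Theorem 1** (Salisbury–Sezer [7, Theorem 1]). *Let $D$ be smooth and bounded, and let $C\subset D$ be compact. There is $\lambda=\lambda(C,D)$ such that*

$$
\rho(x,z_1,\dots,z_n)\le\lambda^n\rho(x_0,z_1,\dots,z_n)
$$

*for all $n\ge1$, all $x,x_0\in C$ and all distinct $z_1,\dots,z_n\in\partial D$.*

**Previous work.** The case $n=1$ is Harnack's inequality. The only proof of the general case that I know is the one in [7]. It is an induction along a nested sequence of compact sets, in which each Green integral is split at a distance of order $n^{-2}$ from the pole. The far part is controlled by the 3G inequality, due to Cranston, Fabes and Zhao for $d\ge3$ and used in McConnell's form for $d=2$. The near part is controlled by two-sided bounds on $g$ and a dilation. The plane needs a separate computation.

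**What is new.** We keep the induction on $n$, but apply it to the following stronger, pointwise statement.

**Theorem 2.** *Let $D$ be any bounded domain and let the $h_i$ be any positive harmonic functions on $D$. Then either $\rho_A\equiv\infty$, or $\rho_A$ is smooth and*

$$
|\nabla\rho_A(x)|\le\frac{(2|A|-1)\,d}{\delta(x)}\,\rho_A(x)\qquad(x\in D).\tag{2}
$$

The proof is local: it uses only positivity and the equation $-\Delta\rho_A=2f_A$. It needs no 3G inequality, no bounds on $g$, no splitting of integrals and no boundary regularity.

Section 2 contains the whole proof of Theorems 1 and 2. Section 3 is a supplement. It uses the scale invariance of (2) to obtain the application [7, Theorem 3] in a slightly stronger form.

## 2. The proof

The lemma below adapts the textbook proof of the gradient estimate for harmonic functions, in which one averages a derivative over a ball and applies the divergence theorem [3, §2.7]. We write $\operatorname{avg}$ for the mean value over a ball or a sphere.

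**Lemma.** *Let $u\ge0$ be smooth near the closure of the ball $B=B(x,r)$. Suppose that $f=-\Delta u$ satisfies $|\nabla f|\le\frac dr f$ in $B$. Then $|\nabla u(x)|\le\frac dr\,u(x)$.*

*Proof.* The hypothesis gives $f\ge0$. So $u$ is superharmonic, and its spherical means about $x$ are nonincreasing in the radius. Let $e$ be a unit vector and $\mathbf n$ the outer normal of $B$. By the divergence theorem,

$$
\operatorname{avg}_B\partial_eu=\frac dr\operatorname{avg}_{\partial B}(u\,e\cdot\mathbf n)\le\frac dr\operatorname{avg}_{\partial B}u\le\frac dr\operatorname{avg}_Bu .
$$

Thus $w=\frac dr u-\partial_eu$ has nonnegative mean over $B$. But $w$ is also superharmonic, because $-\Delta w=\frac dr f-\partial_ef\ge0$. Hence $w(x)\ge\operatorname{avg}_Bw\ge0$. This holds for every $e$, which proves the lemma. ∎

We use one standard fact about $G$: if $f\ge0$ is smooth on $D$, then either $Gf\equiv\infty$, or $Gf$ is smooth and $-\Delta Gf=2f$. (For compactly supported $f$, this is the usual solution of Poisson's equation. The general case follows by exhaustion, since an increasing limit of harmonic functions on a domain is harmonic or identically infinite.)

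**Proof of Theorem 2.** We use induction on $n=|A|$. For $n=1$, apply the lemma with $f=0$ and let $r\uparrow\delta(x)$.

Let $n\ge2$ and suppose $\rho_A\not\equiv\infty$. Then no $\rho_S$ in (1) is identically infinite, so by induction each is smooth and satisfies (2). Hence $\rho_A$ is smooth and $-\Delta\rho_A=2f_A$. Since $(2|S|-1)+(2|A\setminus S|-1)=2n-2$, the product rule gives

$$
|\nabla f_A(y)|\le\frac{(2n-2)\,d}{\delta(y)}\,f_A(y)\qquad(y\in D).
$$

Fix $x\in D$ and put $r=\delta(x)/(2n-1)$. On $B(x,r)$ we have $\delta\ge\delta(x)-r=(2n-2)r$, and therefore $|\nabla f_A|\le\frac dr f_A$. The lemma gives $|\nabla\rho_A(x)|\le\frac dr\rho_A(x)$, which is (2). ∎

**Proof of Theorem 1.** Let $A=\{1,\dots,n\}$. We may assume $\rho_A\not\equiv\infty$, since otherwise the inequality is trivial. Integrating (2) along a polygonal path $\gamma\subset D$ from $x_0$ to $x$ gives

$$
\log\frac{\rho_A(x)}{\rho_A(x_0)}\le(2n-1)\,d\int_\gamma\frac{ds}{\delta}.\tag{3}
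$$

Cover $C$ by finitely many balls with closures in $D$, and join their centres by fixed polygonal paths in $D$. Then any two points of $C$ are joined by a path with $\int_\gamma ds/\delta\le L$, where $L$ depends only on $C$ and $D$. Take $\lambda=e^{2dL}$. ∎

## 3. Supplement: finiteness of Dynkin's densities

### Statement

Let $(X_O,P_\mu)$ be the exit measures of the super-Brownian motion associated with $\frac12\Delta u=2u^2$. We use $P_\mu$ also for expectation, and write $P_x$ when $\mu$ is the unit mass at $x$. Let $\mathcal M(C,a)$ be the set of measures carried by $C$ with mass at most $a$. Initial measures are always finite and compactly supported in the domain under discussion.

Let $D$ be bounded and regular, fix $x_0\in D$, and put $R=P_{x_0}(X_D\in\cdot\,,\,X_D\ne0)$. By [2] and [6, Theorem 2], there is a jointly measurable function $H^\nu(\mu)\in[0,\infty]$ with two properties.

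- **(H1)** For each $\mu$, we have $H^\nu(\mu)R(d\nu)=P_\mu(X_D\in d\nu,\,X_D\ne0)$.
- **(H2)** For $\nu$ outside one $R$-null set, $H^\nu(\mu)=P_\mu[H^\nu(X_O)]$ for all $O\Subset D$ and all $\mu$ supported in $O$.

The function $H^\nu$ is called *$X$-harmonic* if it satisfies the identity in (H2) and is finite everywhere.

**Theorem 3.** *Let $H$ satisfy (H1) and (H2).*

1. *For each compact $C\subset D$ and each integer $a\ge1$, there is $q\in L^1(R)$ such that $\sup_{\mu\in\mathcal M(C,a)}H^\nu(\mu)\le q(\nu)$ for $R$-a.e. $\nu$.*
2. *For $\nu$ outside one $R$-null set, $H^\nu$ is $X$-harmonic and $0<H^\nu(\mu)<\infty$ for all $\mu\ne0$.*

Part 2 is [7, Theorem 3]. (Positivity requires $\mu\neq0$, since (H1) forces $H^\nu(0)=0$ a.e.) The proof in [7] gives a majorant integrable against $e^{-M\langle\nu,1\rangle}R(d\nu)$ for large $M$. Part 1 removes this weight.

We pass from moments to laws through the Poisson series, as in the absolute continuity arguments of [1, 5] and in [7]. We do not need the fragmentation kernels used in [7].

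### Standard facts

Let $O$ be a bounded smooth domain, and let $\mathcal L_\mu$ be the law of $X_O$ under $P_\mu$. Write $|\cdot|$ for total mass, and $*$ for convolution on the additive semigroup of finite measures on $\partial O$. We use the following facts; see also [6, §2].

**(a) Poisson representation** [1, Theorem 5.3.4]. There is a kernel $N_x$, $x\in O$, of finite measures on this semigroup such that, with $N_\mu=\int N_x\,\mu(dx)$,

$$
\mathcal L_\mu=e^{-|N_\mu|}\sum_{n\ge0}\frac{N_\mu^{*n}}{n!}.
$$

In particular, $\mathcal L_{\mu+\mu'}=\mathcal L_\mu*\mathcal L_{\mu'}$. The function $x\mapsto|N_x|$ solves $\Delta u=4u^2$ in $O$ and so is locally bounded [4, Chapter V].

**(b) Markov property.** If $\mu$ is supported in $U\Subset O$, then $X_U$ is carried by $\partial U$ and $\mathcal L_\mu=P_\mu[\mathcal L_{X_U}]$.

**(c) Moment formula** [1, Chapter 5], [6, §2.3]. Let $U$ be a ball and let $\varphi_1,\dots,\varphi_n\ge0$ be bounded Borel functions on $\partial U$. Define $\rho_A$ by (1) in $U$, taking $h_i$ to be the Poisson integral of $\varphi_i$. Then

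$$
P_\mu\prod_{i=1}^n\langle X_U,\varphi_i\rangle=\sum_\pi\prod_{A\in\pi}2^{|A|-1}\langle\mu,\rho_A\rangle,
$$

where $\pi$ runs over the partitions of $\{1,\dots,n\}$. (Both sides vanish unless all the $h_i$ are positive.)

**(d) Absolute continuity** [1, Theorem 5.3.2]. The laws $\mathcal L_\mu$, $\mu\ne0$, have the same null sets. We use this only for positivity.

### A dominating measure

**Proposition.** *For each compact $C\subset O$ and each integer $a\ge1$, there is a finite measure $Q$ such that $\mathcal L_\mu\le Q$ for all $\mu\in\mathcal M(C,a)$.*

*Proof.* Put $\lambda=4^d$ and fix $c\in O$. Choose $t>0$ such that $\lambda|N_y|\le t$ for $y$ near $c$. Let $U=B(c,2r)\Subset O$, with $r$ so small that this bound holds on $\overline U$ and $32tr^2\le d$. In this proof, $G$ and $\rho_A$ refer to $U$.

*Step 1: an exponential moment.* Take all $\varphi_i=1$ and put $m_n=2^{n-1}\rho_{\{1,\dots,n\}}/n!$. Then

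$$
m_1=1,\qquad m_n=2G\sum_{k=1}^{n-1}m_km_{n-k}\quad(n\ge2).
$$

So the sums $s_j=\sum_{n=1}^jt^nm_n$ satisfy $s_1=t$ and $s_{j+1}\le t+2G(s_j^2)$. Since $G1(x)=(4r^2-|x-c|^2)/d\le4r^2/d$, induction gives $s_j\le2t$ for all $j$. By (c) and the exponential formula for partitions,

$$
P_c\,e^{t|X_U|}=\exp\sum_{n\ge1}t^nm_n(c)\le e^{2t}.\tag{4}
$$

*Step 2: a small ball.* Let $K=\overline{B(c,r)}$ and $\mu\in\mathcal M(K,1)$. Applying (3) in $U$ along a radius gives

$$
\rho_A(x)\le2^{(2|A|-1)d}\rho_A(c)\le\lambda^{|A|}\rho_A(c)\qquad(x\in K).
$$

By (c), $P_\mu[X_U^{\otimes n}]\le\lambda^nP_c[X_U^{\otimes n}]$ on measurable rectangles. These measures are finite by (4), so the inequality extends to all Borel sets by the monotone class theorem. Since $N_\eta^{*n}=\int N_{y_1}*\dots*N_{y_n}\,\eta^{\otimes n}(dy)$, facts (a) and (b) give

$$
\mathcal L_\mu\le\sum_{n\ge0}\frac1{n!}P_\mu\big[N_{X_U}^{*n}\big]\le\sum_{n\ge0}\frac{\lambda^n}{n!}P_c\big[N_{X_U}^{*n}\big]=:Q_K.
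$$

By (4), $|Q_K|=P_c\exp(\lambda|N_{X_U}|)\le P_c\,e^{t|X_U|}<\infty$.

*Step 3: the general case.* Cover $C$ by finitely many such balls $K_1,\dots,K_\ell$. Each $\mu\in\mathcal M(C,a)$ can be written as $a\mu_1+\dots+a\mu_\ell$ with $\mu_j\in\mathcal M(K_j,1)$. By (a),

$$
\mathcal L_\mu\le Q_{K_1}^{*a}*\dots*Q_{K_\ell}^{*a},
$$

and the right side is a finite measure that does not depend on $\mu$. ∎

**Proof of Theorem 3.** Choose a smooth domain $O$ with $C\subset O\Subset D$, and take $Q$ from the proposition. For $\nu$ outside the null set in (H2) and every $\mu\in\mathcal M(C,a)$,

$$
H^\nu(\mu)=\int H^\nu(\eta)\,\mathcal L_\mu(d\eta)\le\int H^\nu(\eta)\,Q(d\eta)=:q(\nu).
$$

By (H1) and Tonelli's theorem, $\int q\,dR\le|Q|<\infty$. This proves part 1.

Countably many sets $\mathcal M(C,a)$ cover all the initial measures. So, outside one null set, $H^\nu$ is finite everywhere and hence $X$-harmonic.

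Finally, (H1) and (H2) show that for $\nu$ outside one null set, $P_{x_0}[H^\nu(X_O)]=1$ whenever $x_0\in O\Subset D$. Given $\mu\ne0$, choose such an $O$ that is smooth and contains the support of $\mu$. By (d), $H^\nu(\mu)=P_\mu[H^\nu(X_O)]>0$. ∎
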